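\documentclass[aps,eqsecnum,a4paper,floatfix]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The Hall factor of Si$_{1-x}$Ge$_x$: ionized impurity scattering
cancels the effect of band warping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Boltzmann equation for holes near the band edge of strained
Si$_{1-x}$Ge$_x$ with the screened Coulomb collision integral, to second order
in the band anisotropy, for any doping, screening length and classical magnetic
field. Band warping lowers the Hall anisotropy factor most when scattering is
isotropic. Ionized impurities always weaken this effect, and reverse its sign
when they are dominant and weakly screened. In that limit we also prove, without
expanding in the warping, that nondegenerate holes in the four-band model of the
relaxed alloy have $r_H>1.64$ at every composition.
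\end{abstract}

\maketitle

\section{Introduction}

The hole density and drift mobility of a SiGe layer are normally deduced from a
Hall measurement, and both inherit any error in the Hall factor $r_H$. In doped
layers strained to silicon, $r_H$ is well below one \cite{Joelsson}. Kinsler and
Wenckebach \cite{KW} reproduced this with Monte Carlo simulations that included
ionized impurities, and concluded that $r_H$ remains low when these dominate the
scattering. Their statistical errors at the experimental doping and field were
$0.1$--$0.2$, and they left the relaxed alloy open. Their result is also
puzzling, because in a spherical parabolic band Coulomb scattering raises $r_H$
towards $315\pi/512\simeq1.93$.

The existing theory is mainly of two kinds. (a) Analytic work on warped bands
assumes a relaxation time \cite{Davis,Cooper,Lax}. For $\tau=\tau(E)$ this gives
an anisotropy factor that is the same for every scattering mechanism.
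(b) Numerical work keeps the collision integral, either with model bands
\cite{Szmulowicz} or from first principles \cite{Desai,Ponce}, now including
ionized impurities \cite{Leveillee}. It gives values for one material and doping
at a time. Coulomb scattering has also been treated for ellipsoidal valleys
\cite{Samoilovich}, and small-angle scattering in metals as diffusion on the
Fermi surface \cite{Pippard,Hlubina,Carter}. To our knowledge, none of this work
gives the Hall factor of a warped valence band in closed form at finite
screening, or determines the direction in which impurities change the warping
effect.

We do both here. For the strained band edge we find that warping enters the
weak-field Hall factor through one coefficient $W$. Any relaxation time
$\tau(E)$ gives $W=-162$. We prove that every screened potential gives a larger
value, and that $W=+10.9$ in the Coulomb limit. For the relaxed alloy we prove a
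bound that holds at the full strength of the warping.

Section \ref{Smodel} sets out the transport model. Section \ref{Sresults}
derives the results for the strained and relaxed alloys and relates them to the
simulations. Section \ref{Sconc} concludes.

\section{The Boltzmann Model}\label{Smodel}

We use the semiclassical, spin-averaged Boltzmann equation with the magnetic
field along $z=[001]$, in units $\hbar=e=2m_0=1$. Hole--hole scattering is
omitted, as in Ref.~\cite{KW}. The band parameters are listed in table
\ref{Tpar}.

In an electric field $\vec F$ the distribution is
$f_0-f_0'\,\vec F\cdot\vec\Lambda$. With $\Lambda=\Lambda_x+i\Lambda_y$ and
$K=k_x+ik_y$, the linearized equation is
\begin{equation}
(C-iB\Omega)\Lambda=\Omega K,\qquad
\Omega=i(\vec v\times\hat z)\cdot\nabla_k,\qquad \Omega K=v_x+iv_y .
\label{BE}
\end{equation}
We take phonon and alloy scattering to randomize momentum, so that their rates
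are even in the final wavevector. This is exact for short-range alloy and
zero-order optical scattering. For acoustic phonons it is the usual isotropic
approximation. Since $\Lambda$ is odd in $\vec k$,
\begin{equation}
C\Lambda=\frac{\Lambda}{\tau}
+\oint\frac{dS'}{|\vec v\,'|}\,U(q^2)\,{\cal O}(\vec k,\vec k')\,
(\Lambda-\Lambda'),
\qquad U(q^2)\propto\frac{N_I}{(q^2+\kappa^2)^2}.
\label{coll}
\end{equation}
The integral covers all states of the same energy. Here $q=|\vec k-\vec k'|$,
${\cal O}$ is the overlap factor, $N_I$ the impurity density and $\kappa$ the
inverse screening length \cite{Ridley}.

By a \emph{sheet} we mean the constant-energy surface of one band. On a sheet,
define $(\psi,\chi)=\frac12\oint\psi^*\chi\,dS/|\vec v|$. The operator $\Omega$
is Hermitian, because $\vec v\times\hat z$ is divergence free and tangent to the
sheet. By Gauss' theorem $V=(K,\Omega K)$ is the enclosed volume. The complex
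mobility of the sheet is $\mu=(\Omega K,\Lambda)/V$. Let $\langle\cdots\rangle$
be the average over sheets with weight $-f_0'V\,dE$, and $N_H$ the hole density.
Then $\sigma_{xx}+i\sigma_{xy}=N_H\langle\mu\rangle$, and
\begin{equation}
r_H=-\frac1B\,{\rm Im}\,\frac1{\langle\mu\rangle}.
\label{rH}
\end{equation}

On each sheet write $\Lambda=\mu(K+\chi)$, so that $(\Omega K,\chi)=0$. Since
$C$ is symmetric, the term of $\sigma_{xy}$ linear in $B$ is the thermal sum of
$B(\Lambda,\Omega\Lambda)$ evaluated at zero field. In a weak field, therefore,
\begin{equation}
r_H=\frac{\langle\mu^2r_a\rangle}{\langle\mu\rangle^2},\qquad
r_a=\frac{(\Lambda,\Omega\Lambda)}{\mu^2V}=1+\frac{(\chi,\Omega\chi)}{V}.
\label{split}
\end{equation}
We call $r_a$ the anisotropy factor. Because
$\langle\mu^2\rangle\ge\langle\mu\rangle^2$, a Hall factor below one requires
$r_a<1$ on some sheets. For degenerate holes in one band, $r_H=r_a(E_F)$.

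We also need the top band of the compressively strained six-band Hamiltonian
\cite{BirPikus}. Let $\Delta$ be the spin-orbit splitting and
$\zeta=|b_v|(\epsilon_{zz}-\epsilon_{xx})$, with $b_v$ the shear deformation
potential. In the orbital basis, the edge state $|1,\uparrow\rangle$ couples to
$|{-1},\uparrow\rangle$ and $|0,\uparrow\rangle$ with squared matrix elements
\begin{equation}
\tfrac92\left[\gamma_3^2+\gamma_2^2-(\gamma_3^2-\gamma_2^2)\cos4\phi\right]k_\perp^4
\quad\text{and}\quad 18\gamma_3^2k_\perp^2k_z^2 .
\end{equation}
At $k=0$ these two states are, respectively, the first and second basis states
of two separate blocks of the form
\begin{equation}
\frac13\begin{pmatrix}2\Delta&\sqrt2\Delta\\ \sqrt2\Delta&\Delta+9\zeta\end{pmatrix}.
\end{equation}
The lower eigenvalue $\Delta_1$ is the gap to the next band. Inverting the block
gives the hole energy to order $k^4$,
\begin{equation}
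E=(\gamma_1+\gamma_2)k_\perp^2+(\gamma_1-2\gamma_2)k_z^2
-\frac{6\gamma_3^2}{\zeta}k_\perp^2k_z^2
-\frac{3k_\perp^4}{2\Delta_w}
\left[\gamma_3^2+\gamma_2^2-(\gamma_3^2-\gamma_2^2)\cos4\phi\right],
\label{band}
\end{equation}
where $1/\Delta_w=1/(2\zeta)+9/(2\Delta)$.

The small parameter for the strained alloy is
$\eta=\max(\gamma_2/\gamma_1,E/\Delta_1)$. For $E<\Delta_1$ there is one sheet
at each energy. Band mixing is $O(\eta)$, so ${\cal O}=1+O(\eta^2)$. The rate
$1/\tau$ is the expectation value of an energy-dependent matrix with tetragonal
symmetry. Such a matrix does not connect the $j_z=\pm\frac32$ doublet to the
other states, so $\tau$ depends on direction only at $O(\eta^2)$.

\section{Results}\label{Sresults}

We begin with the strained alloy. Write the sheet as
$\vec k=k_0[1+u(\hat n)]\hat n$, with $\overline u=0$, where a bar denotes an
average over directions. To first order in $\eta$, Eq.~(\ref{band}) gives
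\begin{align}
u&=\frac{\gamma_2}{\gamma_1}P_2(\cos\theta)
+\frac{E}{\gamma_1^2}\left[\frac{3\gamma_3^2}{\zeta}\sin^2\theta\cos^2\theta
+\frac{3(\gamma_3^2+\gamma_2^2)}{4\Delta_w}\sin^4\theta-\text{mean}\right]+u_w,
\label{u}\\
u_w&=-\frac{3(\gamma_3^2-\gamma_2^2)E}{4\gamma_1^2\Delta_w}\sin^4\theta\cos4\phi,
\qquad
\overline{u_w^2}=\frac4{35}
\left[\frac{(\gamma_3^2-\gamma_2^2)E}{\gamma_1^2\Delta_w}\right]^2 .
\label{uw}
\end{align}
Thus $u$ is a sum of spherical harmonics of degree $l=2$ or $4$, each varying
with energy as $k_0^\nu$. The first term has $\nu=0$ and the others have
$\nu=2$. The term $u_w$ is the in-plane warping.

A projection of the memory-function type \cite{GW} lets us obtain the Hall
factor to second order from this first-order shape. Introduce Kohler's
variational mobility \cite{Ziman} and its residual,
\begin{equation}
\mu_K=\frac{V}{(K,CK)},\qquad g=CK-\frac{\Omega K}{\mu_K},\qquad (K,g)=0 .
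\end{equation}
The mobility $\mu_K$ is an explicit integral, real and independent of $B$.
Substituting $\Lambda=\mu(K+\chi)$ into Eq.~(\ref{BE}) and taking the product
with $K$ gives the exact relations
\begin{equation}
\frac1\mu=\frac1{\mu_K}-iB+\frac{(g,\chi)}V,\qquad
(C-iB\Omega)\chi=-g+\frac{(g,\chi)}V\,\Omega K .
\label{mem}
\end{equation}
On a sphere $g=0$, so $g=O(\eta)$. The second relation implies
$(\chi,C\chi)=-{\rm Re}(\chi,g)$, so $\chi=O(\eta)$ too. Hence
$\chi=-(C-iB\Omega)^{-1}g+O(\eta^2)$, with the operators taken on the sphere.
For $\kappa>0$, $C$ is a smooth positive rate minus an integral operator with a
smooth kernel. At $B=0$ the error estimate therefore holds also for the first
derivatives of $\chi$, as Eq.~(\ref{split}) requires.

To find $g$, let $v_0=dE/dk_0$, $t=(1-\hat n\cdot\hat n')/2$ and
$w(t)=(4\pi k_0^2/v_0)U(4k_0^2t)$. Define
\begin{equation}
\Gamma_l=\frac1\tau+\int_0^1 w\,p_l\,dt,\qquad
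\Gamma_l'=\int_0^1 t\,\frac{dw}{dt}\,p_l\,dt,\qquad p_l=1-P_l(1-2t).
\end{equation}
On the sphere, an odd harmonic $Y_{jm}$ is an eigenfunction of $C-iB\Omega$ with
eigenvalue $\Gamma_j-im\omega_c$, where $\omega_c=Bv_0/k_0$.

Consider one term $u$ of degree $l$ and exponent $\nu$. The radial velocity is
$(\partial k/\partial E)^{-1}$, so to first order
\begin{equation}
\frac{\vec v}{v_0}=\hat n-(1+\nu)u\hat n-\nabla u,\qquad
\frac{dS}{|\vec v|}=\frac{k_0^2}{v_0}[1+(3+\nu)u]\,d\hat n,\qquad
q^2=4k_0^2t(1+u+u').
\label{geom}
\end{equation}
Here $u'=u(\hat n')$, and $\nabla$ is the gradient on the unit sphere. The
vector $u\hat n$ has parts of degree $j=l\pm1$. The gradients of the harmonic
functions $r^lu$ and $r^{-l-1}u$ show that $lu\hat n+\nabla u$ has degree $l-1$,
and that $(l+1)u\hat n-\nabla u$ has degree $l+1$. Therefore
\begin{equation}
\nabla u=\sum_{j=l\pm1}c_{lj}(u\hat n)_j,\qquad
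c_{l,l-1}=l+1,\quad c_{l,l+1}=-l .
\end{equation}
With $n_+=n_x+in_y$, the first-order part of $CK/k_0$ is
\begin{equation}
\sum_j\Gamma_j(un_+)_j+\int\frac{d\hat n'}{4\pi}
\left[(3+\nu)u'w+(u+u')\,t\frac{dw}{dt}\right](n_+-n_+').
\end{equation}
A kernel $F(t)$ multiplies a harmonic of degree $j$ by
$\int_0^1FP_j(1-2t)\,dt$. We apply this to $u'$, $n_+'$ and $u'n_+'$, and
subtract the velocity term using $1/\mu_K=\Gamma_1k_0/v_0+O(\eta)$. The part of
degree one drops out because $(K,g)=0$. The result is
$g=k_0\sum_{j\ge3}G_{lj}(un_+)_j$, where
\begin{equation}
G_{lj}=\Gamma_j+(1+\nu+c_{lj})\Gamma_1+(3+\nu)(\Gamma_j-\Gamma_l)
+\Gamma_1'+\Gamma_j'-\Gamma_l' .
\label{G}
\end{equation}
Now add the terms of Eq.~(\ref{u}) and write $g=k_0\sum g_{jm}Y_{jm}$, with
$\overline{|Y_{jm}|^2}=1$. Equation (\ref{mem}) becomes
\begin{equation}
\frac1\mu=\frac1{\mu_K}-iB-\frac{3k_0}{2v_0}\sum_{j,m}
\frac{|g_{jm}|^2}{\Gamma_j-im\omega_c}+O(\eta^3).
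\label{solution}
\end{equation}
Together with Eq.~(\ref{rH}), this solves the transport problem. We have made no
expansion in $N_I$, $\kappa$ or $B$.

The axially symmetric terms $aP_l(\cos\theta)$ of $u$ contribute only to $m=1$.
The identity $(2l+1)P_l=P'_{l+1}-P'_{l-1}$ gives
\begin{equation}
|g_{j1}|^2=\frac{j(j+1)}{2j+1}
\Bigg[\sum_{\text{terms with }l=j\pm1}\frac{(j-l)\,a\,G_{lj}}{2l+1}\Bigg]^2 .
\end{equation}
The warping contributes only to $(j,m)=(3,-3)$, $(5,-3)$ and $(5,5)$. The
product $n_+Y_{lm}$ has weight $(l+m+1)(l+m+2)/[(2l+1)(2l+3)]$ in degree $l+1$,
and $(l-m)(l-m-1)/[(2l-1)(2l+1)]$ in degree $l-1$. The three parts of $u_wn_+$
thus have weights $\frac49$, $\frac1{99}$ and $\frac5{11}$ times
$\overline{u_w^2}$.

Write $G_3$ and $G_5$ for $G_{43}$ and $G_{45}$ at $\nu=2$. The anisotropy
factor, extended to finite field as $r_a=-B^{-1}{\rm Im}\,\mu^{-1}$, is
\begin{align}
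r_a&=1+\frac32\sum_{j=3,5}\frac{|g_{j1}|^2}{\Gamma_j^2+\omega_c^2}
+W\,\overline{u_w^2}+O(\eta^3),\label{ra}\\
W&=\frac{G_5^2}{22}\left[\frac{75}{\Gamma_5^2+25\omega_c^2}
-\frac1{\Gamma_5^2+9\omega_c^2}\right]-\frac{2G_3^2}{\Gamma_3^2+9\omega_c^2}
\;\xrightarrow{B\to0}\;
\frac{37}{11}\frac{G_5^2}{\Gamma_5^2}-2\frac{G_3^2}{\Gamma_3^2}.
\label{W}
\end{align}
The square bracket is positive. The $G_3$ term is therefore the only one that
can bring $r_a$ below one.

To evaluate it we use
\begin{gather*}
p_1=2t,\qquad p_3=12t-30t^2+20t^3,\qquad p_4=20t-90t^2+140t^3-70t^4,\\
p_5=30t-210t^2+560t^3-630t^4+252t^5 .
\end{gather*}
Integrating the $\Gamma'$ terms of Eq.~(\ref{G}) by parts gives
\begin{align}
G_3&=\frac9\tau+4w(1)+\int_0^1w\,(90t^2-100t^3)\,dt,\label{G3}\\
G_5&=4w(1)+\int_0^1w\,(54t-450t^2+980t^3-630t^4)\,dt .\label{G5}
\end{align}
These formulae imply our main result.

\emph{Let the impurity rate $w(t)\ge0$ be any smooth, non-increasing function of
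the momentum transfer. In a weak field $W\ge-162$, with equality only for
isotropic scattering. At fixed $\tau<\infty$ and a fixed non-constant shape of
$w$, the coefficient $W$ increases strictly with $N_I$.}

To prove this, integrate by parts once more:
\begin{align}
G_3&=\frac9\tau+9w(1)+5\int_0^1\left(-\frac{dw}{dt}\right)t^3(6-5t)\,dt>0,\\
J\equiv9\Gamma_3-G_3&=\int_0^1\left(-\frac{dw}{dt}\right)t^2(54-120t+70t^2)\,dt .
\end{align}
The last quadratic has discriminant $-720$, so $J>0$ unless $w$ is constant.
Hence $0<G_3/\Gamma_3=9-J/\Gamma_3\le9$, and Eq.~(\ref{W}) gives $W\ge-162$. For
constant $w$ we have $J=G_5=0$, and equality holds. Finally, $J$ and $G_5$ are
proportional to $N_I$, while $\Gamma_j=1/\tau+{\rm const}\times N_I$. As $N_I$
grows, $G_3/\Gamma_3$ therefore falls strictly and $|G_5|/\Gamma_5$ does not
fall. This completes the proof. The inequality $W>-162$ holds however $\kappa$
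varies with doping.

For the screened Coulomb potential, $w\propto(1+bt)^{-2}$ with
$b=4k_0^2/\kappa^2$. All the integrals are then elementary. The moments
$I_n=\int_0^1t^n(1+bt)^{-2}dt$ are
\begin{equation}
I_0=\frac1{1+b},\qquad I_1=\frac{\ln(1+b)-bI_0}{b^2},\qquad
b^2I_{n+2}=\frac1{n+1}-2bI_{n+1}-I_n .
\label{moments}
\end{equation}
Table \ref{TW} lists the resulting values of $W$. For weak screening only $I_1$
carries the Coulomb logarithm at leading order, and the polynomial in
Eq.~(\ref{G3}) has no linear term. When impurities dominate,
$\Gamma_3:\Gamma_5:G_3:G_5\to12:30:0:54$. \emph{The only negative term in $r_a$
then vanishes, and $W\to2997/275\simeq+10.9$.}

We next turn to the relaxed alloy, where a similar cancellation can be proved
without any expansion in the warping. For $E\ll\Delta$ the heavy and light bands
are \cite{BirPikus}
\begin{equation}
E=(\gamma_1\mp2\gamma)k^2,\qquad
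\gamma^2=\gamma_2^2+3(\gamma_3^2-\gamma_2^2)\xi,\qquad
\xi=n_x^2n_y^2+n_y^2n_z^2+n_z^2n_x^2 .
\label{lutt}
\end{equation}
We take impurities to dominate, and work to leading order in the Coulomb
logarithm. The logarithm comes from small $q$. Interband transitions therefore
drop out, ${\cal O}\to1$, and $\Lambda-\Lambda'$ may be linearized in $\vec q$.
This gives the standard diffusion form \cite{Pippard},
\begin{equation}
\oint\frac{dS}{|\vec v|}\,\psi\,C\Lambda
=A\oint\frac{dS}{|\vec v|^2}\,\nabla_S\psi\cdot\nabla_S\Lambda ,
\qquad A\propto N_I\ln b .
\label{diff}
\end{equation}
Write a sheet as $\vec k=R(\hat n)\hat n$. Let $\vec p=\nabla\ln R$, and let
$c=(1+p^2)^{-1/2}$ be the cosine of the angle between $\vec v$ and $\vec k$.

\emph{Take any smooth sheet of a cubic band with $E\propto k^2$ along each
direction. Suppose that $c\ge c_0$ everywhere, with $0.6\le c_0<1$. Then the
collision operator (\ref{diff}) gives}
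\begin{equation}
r_a\ge1-\frac{R_{\max}}{R_{\min}}\,\frac{(1-M_0)^2}{4(h_0-\rho^2)},\qquad
M_0=\frac{c_0+c_0^3}2,\quad h_0=\frac{2c_0^3}{1+c_0^2},\quad
\rho=\frac{c_0+c_0^2}{2+c_0+c_0^2}.
\label{bound}
\end{equation}
For weak warping the right-hand side is about $1-p_{\max}^4/3$. Any reduction of
$r_a$ is thus of fourth order, whereas with a relaxation time it is of second
order \cite{Davis,Lax}.

For the proof, choose at each point of the unit sphere orthonormal tangent
vectors $\hat e_1\parallel\vec p$ and $\hat e_2$. Define the $2\times2$ matrix
$X_{ab}=\hat e_a\cdot\partial_b\vec\Lambda$, and let $[\cdots]_R$ be the average
over directions with weight $R^2$. The vector area element of the sheet is
$R^2(\hat n-\vec p\,)d\hat n$. For any vector function $\vec\psi$, integration
by parts on the sphere gives
\begin{equation}
\oint\frac{dS}{|\vec v|}\,\vec v\cdot\vec\psi
=\frac12\int R^2\sum_b\hat e_b\cdot\partial_b\vec\psi\;d\hat n .
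\label{source}
\end{equation}
By cubic symmetry, $\mu=[{\rm tr}X]_R/(2[R]_R)$. Stokes' theorem gives
$(\Lambda,\Omega\Lambda)=\oint k_z\,d\Lambda_x\wedge d\Lambda_y$, which is Ong's
area formula \cite{Ong} integrated over $k_z$. Averaged over the three cubic
axes, this becomes
\begin{equation}
(\Lambda,\Omega\Lambda)
=\frac13\int\vec k\cdot(\partial_1\vec\Lambda\times\partial_2\vec\Lambda)\,d\hat n
=\frac13\int R\det X\,d\hat n .
\end{equation}
With $Y=2X/[{\rm tr}X]_R$, we obtain $r_a=[R]_R\,[R^{-1}\det Y]_R$.

Put $Y_{11}=1+y+s_1$, $Y_{22}=1+y-s_1$, $Y_{12}+Y_{21}=2s_2$ and
$s^2=s_1^2+s_2^2$. Then $[y]_R=0$ and $\det Y\ge(1+y)^2-s^2$. The
Cauchy--Schwarz inequality gives $[R]_R[(1+y)^2/R]_R\ge1$, so
\begin{equation}
r_a\ge1-\frac{R_{\max}}{R_{\min}}\,[s^2]_R .
\label{shear}
\end{equation}

It remains to bound $[s^2]_R$. We have $|\vec v|=2E/(Rc)$ and
$dS=R^2d\hat n/c$, and lengths along $\hat e_1$ and $\hat e_2$ are stretched by
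$R/c$ and $R$. By Eqs.~(\ref{diff}) and (\ref{source}), the zero-field Boltzmann
equation is
\begin{equation}
\frac{A}{2E^2}\sum_b[M_b\,\partial_b\vec\psi\cdot\partial_b\vec\Lambda]_R
=\sum_b[\hat e_b\cdot\partial_b\vec\psi]_R
\quad\text{for all }\vec\psi,\qquad M_1=c^3,\quad M_2=c .
\label{weak}
\end{equation}
This shows where the cancellation comes from. If $M_1=M_2=1$, then
$\vec\Lambda\propto\hat n$ solves the equation for \emph{every} shape $R$, and
$s=0$. The actual $M_b$ differ from one only at order $p^2$.

Take $\vec\psi=\vec\Lambda$ in Eq.~(\ref{weak}) and discard the radial
components of $\partial_b\vec\Lambda$. Comparing with the choice
$\vec\psi=\hat n$, and using $[y]_R=0$, we find
\begin{equation}
[Q]_R\le0,\qquad
Q=\frac12\sum_{a,b}M_bY_{ab}^2-\frac12\sum_bM_bY_{bb}-M_0y .
\end{equation}
Let $M=(c+c^3)/2$, $h=2c^3/(1+c^2)$ and $\alpha=(1-c^2)/(1+c^2)$. Minimizing $Q$
at each point over $y$ and $Y_{12}-Y_{21}$ gives
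\begin{equation}
Q\ge hs^2-M_0\alpha s_1-\frac{(M-M_0)^2}{4M}
\ge(h_0-\rho^2)s^2-\frac{M_0^2\alpha^2}{4\rho^2}-\frac{(M-M_0)^2}{4M}.
\label{Q}
\end{equation}
Here $h_0>\frac14\ge\rho^2$, and $\rho=M_0\alpha(c_0)/(1-M_0)$. Both $\alpha$
and $M$ are convex on $c_0\le c\le1$. With $\lambda=(1-c)/(1-c_0)$, it follows
that $\alpha\le\lambda\alpha(c_0)$ and $M-M_0\le(1-\lambda)(1-M_0)$. Also
$(M-M_0)/M\le1-M_0$. The two terms subtracted in Eq.~(\ref{Q}) therefore total
at most
\begin{equation}
\tfrac14(\lambda^2+1-\lambda)(1-M_0)^2\le\tfrac14(1-M_0)^2 .
\end{equation}
Averaging Eq.~(\ref{Q}) and using Eq.~(\ref{shear}) proves Eq.~(\ref{bound}).

To apply the bound to SiGe we need $p_{\max}$. Since
$3n_x^2n_y^2n_z^2\le\xi^2$,
\begin{equation}
|\nabla\xi|^2=4\xi+12n_x^2n_y^2n_z^2-16\xi^2\le4\xi(1-3\xi).
\end{equation}
With $d=\gamma_3-\gamma_2$ and $\gamma_*=\sqrt{\gamma_2\gamma_3}$, both bands of
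Eq.~(\ref{lutt}) therefore obey
\begin{equation}
p^2\le\frac{3(\gamma^2-\gamma_2^2)(\gamma_3^2-\gamma^2)}{\gamma^2(\gamma_1-2\gamma)^2}
=3\,\frac{d^2-(\gamma-\gamma_*^2/\gamma)^2}{(\gamma_1-2\gamma)^2}.
\end{equation}
The right-hand side increases with $\gamma$ up to $\gamma_*$. Beyond that point,
concavity gives $\gamma-\gamma_*^2/\gamma\ge\upsilon d$, where
$\upsilon=(\gamma-\gamma_*)/(\gamma_3-\gamma_*)$. Now use
$(a_1-a_2\upsilon)^2\ge(a_1^2-a_2^2)(1-\upsilon^2)$, with
$a_1=\gamma_1-2\gamma_*$ and $a_2=2(\gamma_3-\gamma_*)$:
\begin{equation}
\frac3{p_{\max}^2}\ge\frac{(\gamma_1-2\gamma_3)(\gamma_1+2\gamma_3-4\gamma_*)}{d^2}
\ge(\gamma_1-2\gamma_3)
\left[\frac{\gamma_1-2\gamma_2}{d^2}+\frac1{\gamma_2+\gamma_3}\right].
\label{pmax}
\end{equation}
The last step uses
$2(\sqrt{\gamma_3}-\sqrt{\gamma_2})^2\ge d^2/(\gamma_2+\gamma_3)$. Equation
(\ref{pmax}) can be used with any interpolation of the band parameters.

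For linear interpolation, $\gamma_1-2\gamma_2-2.78d^2$ is concave in $x$ and
positive at $x=0$ and $x=1$. So for $0\le x\le1$,
\begin{equation}
\frac3{p_{\max}^2}\ge(1.353+0.703x)\left[2.78+\frac1{1.774+8.149x}\right]>4.45 .
\end{equation}
The final inequality follows on clearing the denominator, since
$0.13-1.45x+15.9x^2>0$. We may thus take $c_0=0.772$, for which
$(1-M_0)^2/[4(h_0-\rho^2)]<0.090$. In both bands
\begin{equation}
\frac{R_{\max}}{R_{\min}}
\le\sqrt{\frac{\gamma_1-2\gamma_2}{\gamma_1-2\gamma_3}}<1.65 .
\end{equation}
Hence $r_a>0.85$ on every sheet. By Eq.~(\ref{weak}), both $\mu$ and $V$ scale
as $E^{3/2}$ in each band. For nondegenerate holes, one band alone then has
$\langle\mu^2\rangle/\langle\mu\rangle^2
=\Gamma(\frac52)\Gamma(\frac{11}2)/\Gamma(4)^2=315\pi/512$. By the
Cauchy--Schwarz inequality, combining the two bands cannot lower this ratio.
Equation (\ref{split}) now gives
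\begin{equation}
r_H>0.85\times\frac{315\pi}{512}>1.64\qquad\text{for all }0\le x\le1 .
\label{final}
\end{equation}

These results refine the conclusions of Ref.~\cite{KW} in three ways. First,
dominant impurity scattering does not by itself keep $r_H$ low. When it is also
weakly screened, it gives $r_a\ge1+O(\eta^3)$ at the strained band edge and
Eq.~(\ref{final}) in the relaxed alloy. Within these two models, a low Hall
factor requires large-angle scattering, from the lattice, the alloy or strongly
screened impurities.

Second, Ref.~\cite{KW} expected little dependence on the alloy potential,
because alloy scattering is isotropic, and checked this in undoped material.
Table \ref{TW} shows that the argument does not carry over to doped material. At
$b=10$, a fourfold increase in $1/\tau$ takes the impurity share from $1/2$ to
$1/5$, and nearly doubles $|W|$.

Third, the ratio $\mu_H/\mu_c$ tabulated there is
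$N_H\sigma_{xy}/(B\sigma_{xx}^2)$. It exceeds the Hall factor (\ref{rH}) by the
factor $1+\mu_H^2B^2$, a correction that reaches $9\%$ in the lightly doped data
at $2$\,T.

Our formulae do not give controlled values for the room-temperature samples of
Ref.~\cite{Joelsson}. There $\Delta_1$ is comparable to the thermal energy
(about $40$\,meV at $x=0.2$), and $b$ is only of order $10$. For that regime they
suggest an interpretation, which we have not proved. Light doping removes the
contribution of slow holes, whose sheets are the least warped by
Eq.~(\ref{uw}), and so lowers $r_H$ through the weights in Eq.~(\ref{split}).
Heavier doping weakens the warping term itself, and $r_H$ recovers. The simulated
values at $x=0.2$ and $1$\,T are consistent with this: $0.90\pm0.02$ undoped,
$0.29\pm0.06$ at $10^{17}$\,cm$^{-3}$, and $0.40\pm0.06$ at
$10^{18}$\,cm$^{-3}$ \cite{KW}.

\section{Conclusions}\label{Sconc}

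We have obtained the Hall anisotropy factor at the band edge of strained
Si$_{1-x}$Ge$_x$ in closed form, to second order in the anisotropy, for any
doping, screening and classical field. The relaxation-time value of the warping
term is the extreme case. Every screened impurity potential raises it, and weakly
screened Coulomb scattering reverses its sign. In the relaxed alloy, the Coulomb
limit has an anisotropy factor above $0.85$ at every composition, with the
four-band warping kept in full.

Two extensions would be useful. One is to carry the solution above the gap
$\Delta_1$, where interband scattering enters, so that it covers strained layers
at room temperature. The other is to find a bound like Eq.~(\ref{bound}) at
finite screening.

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
Parameter & Si & Ge\\
\hline\hline
$L$ & $-5.53$ & $-30.53$\\
$M$ & $-3.64$ & $-4.64$\\
$N$ & $-8.75$ & $-33.64$\\
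\hline
$\gamma_1=-(L+2M)/3$ & 4.27 & 13.27\\
$\gamma_2=-(L-M)/6$ & 0.315 & 4.315\\
$\gamma_3=-N/6$ & 1.4583 & 5.6067\\
\hline
$\Delta$ (eV) & 0.044 & 0.300\\
$b_v$ (eV) & $-2.2$ & $-2.1$\\
\hline
\end{tabular}
\caption{\label{Tpar} Valence-band parameters from Ref.~\cite{KW}, and the
equivalent Luttinger parameters.}
\end{table}

\begin{table}[h]
\begin{tabular}{|c||r|r|r|r|}
\hline
 & \multicolumn{4}{c|}{Impurity share of $\Gamma_1$}\\
$b=4k_0^2/\kappa^2$ & $0$ & $1/5$ & $1/2$ & $1$\\
\hline\hline
$0$ & $-162$ & $-162.0$ & $-162.0$ & $-162.0$\\
$1$ & $-162$ & $-142.0$ & $-117.7$ & $-87.8$\\
$10$ & $-162$ & $-95.5$ & $-49.7$ & $-20.4$\\
$100$ & $-162$ & $-58.2$ & $-16.0$ & $+0.9$\\
$\to\infty$ & $-162$ & $-19.1$ & $+6.3$ & $+10.9$\\
\hline
\end{tabular}
\caption{\label{TW} Weak-field warping coefficient $W$ of the strained band,
from Eqs.~(\ref{W}), (\ref{G3}), (\ref{G5}) and (\ref{moments}). The impurity
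share of the momentum relaxation rate is $1-1/(\tau\Gamma_1)$. A relaxation time
$\tau(E)$ would give $-162$ in every entry.}
\end{table}

\begin{thebibliography}{99}

\bibitem{Joelsson}
K.B. Joelsson, Y. Fu, W.X. Ni, G.V. Hansson,
J. Appl. Phys. \textbf{81}, 1264 (1997).

\bibitem{KW}
P. Kinsler, W.Th. Wenckebach,
J. Appl. Phys. \textbf{94}, 7159 (2003), arXiv:cond-mat/0309082.

\bibitem{Davis}
L. Davis, Phys. Rev. \textbf{56}, 93 (1939).

\bibitem{Cooper}
J.R.A. Cooper, S. Raimes, Phil. Mag. \textbf{4}, 145 (1959).

\bibitem{Lax}
B. Lax, J.G. Mavroides, Phys. Rev. \textbf{100}, 1650 (1955).

\bibitem{Szmulowicz}
F. Szmulowicz, Phys. Rev. B \textbf{34}, 4031 (1986).

\bibitem{Desai}
D.C. Desai, B. Zviazhynski, J.-J. Zhou, M. Bernardi,
Phys. Rev. B \textbf{103}, L161103 (2021), arXiv:2101.06457.

\bibitem{Ponce}
S. Ponc\'e \emph{et al.},
Phys. Rev. Research \textbf{3}, 043022 (2021), arXiv:2105.04192.

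\bibitem{Leveillee}
J. Leveillee, X. Zhang, E. Kioupakis, F. Giustino,
Phys. Rev. B \textbf{107}, 125207 (2023), arXiv:2301.02323.

\bibitem{Samoilovich}
A.G. Samoilovich, I.Ya. Korenblit, I.V. Dakhovskii, V.D. Iskra,
Sov. Phys. Solid State \textbf{3}, 2385 (1962).

\bibitem{Pippard}
A.B. Pippard, Proc. R. Soc. A \textbf{305}, 291 (1968).

\bibitem{Hlubina}
R. Hlubina, Phys. Rev. B \textbf{64}, 132508 (2001), arXiv:cond-mat/0011485.

\bibitem{Carter}
E.C. Carter, A.J. Schofield,
Phys. Rev. B \textbf{66}, 241102 (2002), arXiv:cond-mat/0209003.

\bibitem{Ridley}
B.K. Ridley, \textit{Quantum Processes in Semiconductors}
(Clarendon Press, Oxford, 1988).

\bibitem{BirPikus}
G.L. Bir, G.E. Pikus,
\textit{Symmetry and Strain-Induced Effects in Semiconductors}
(Wiley, New York, 1974).

\bibitem{GW}
W. G\"otze, P. W\"olfle, Phys. Rev. B \textbf{6}, 1226 (1972).

\bibitem{Ziman}
J.M. Ziman, \textit{Electrons and Phonons} (Clarendon Press, Oxford, 1960).

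\bibitem{Ong}
N.P. Ong, Phys. Rev. B \textbf{43}, 193 (1991).

\end{thebibliography}
\end{document}
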